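\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Cv}{\mathcal{C}^{\mathrm{vir}}}
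\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\title{Boij--Söderberg cones of ball quotient surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polarized surface with an Ulrich bundle has the same cone of cohomology tables as $\PP^2$. Eisenbud and Schreyer asked what the cone is on the recently found surfaces without Ulrich bundles. We determine it, in the limit over finite étale covers, for compact ball quotients $X$ with $K_X\equiv3sH$ and $H$ pulled back from an abelian variety. The limit is spanned by the supernatural tables with real roots at distance at least $s$; for integral $s$, integral roots suffice. Every rational $s>0$ occurs with $H$ very ample. For integral $s$ and a sufficiently deep cover, the pieces of gap less than $s$ carry an arbitrarily small fraction of the rank in the Boij--Söderberg decomposition of every vector bundle. These results rest on a new obstruction to Ulrich bundles, valid in all dimensions and independent of Bogomolov's inequality: a rank inequality for matrices of holomorphic sections, with a constant given by the $L^1$ Bergman kernel. We also show that on every polarized surface the gaps of supernatural bundles form an unbounded interval of integers.
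\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

We work over $\mathbb C$. A \emph{polarized variety} $(X,H)$ is a smooth connected projective variety of dimension $n$ with an ample, base-point-free divisor. We put $d=H^n$ and $\cE(t)=\cE(tH)$, and we fix a finite morphism $\pi\colon X\to\PP^n$ with $\pi^*\OO(1)=\OO_X(H)$. Except in Theorem~C and Section~\ref{sec:rank}, $n=2$. For a pair of real numbers $z=(z_1\ge z_2)$ put $\gap z=z_1-z_2$ and $P_z(t)=(t-z_1)(t-z_2)$, and define a table by
\[
\gamma^z_{j,t}=\begin{cases}|P_z(t)| & \text{if } j=\#\{i:z_i>t\},\\ 0&\text{otherwise,}\end{cases}\qquad 0\le j\le2,\ t\in\ZZ .
\]
If $z_1>z_2$ are integers, $z$ is a \emph{root sequence} and $\gamma^z$ is a \emph{supernatural table}. The cohomology table $\gamma(\cE)=(h^j(\cE(t)))_{j,t}$ of a vector bundle of rank $r>0$ on $X$ is also that of the bundle $\pi_*\cE$. So by the theorem of Eisenbud and Schreyer \cite[Thm.~0.5]{ES09} the \emph{normalized table} has a unique expression
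\begin{equation}\label{eq:chain}
\bar\gamma(\cE):=\frac2{rd}\,\gamma(\cE)=\sum_kp_k\,\gamma^{z^k},\qquad p_k>0,\quad\sum_kp_k=1,
\end{equation}
in which the root sequences $z^k$ form a finite chain for the termwise order. The \emph{weight} $p_k$ is the fraction of the rank carried by the $k$th piece.

If $X$ has an Ulrich bundle, every supernatural table is proportional to the table of a bundle on $X$, and the cone of tables is that of $\PP^2$ \cite{ESi}. Anghel \cite{An1} found surfaces without Ulrich bundles: their degree $d$ is smaller than their signature $\tau=K_X^2-8\chi(\OO_X)$. Eisenbud and Schreyer then asked which supernatural tables survive on such surfaces and what the cone becomes; see \cite[\S\S1, 8.2]{AC}. Anghel and Chindea \cite[Thm.~G]{AC} obtained the necessary condition
\begin{equation}\label{eq:G}
G(\cE):=\sum_kp_k\,(\gap z^k)^2\ \ge\ \tau/d .
\end{equation}
To our knowledge, no description of the cone has been proposed for a surface with $d<\tau$. Here we show that for ball quotients the cones of the finite étale covers have a limit which can be described completely.

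\begin{definition}\label{def:cones}
For an integer $w\ge0$ let $V_w$ be the finite-dimensional space of real tables $\gamma$ such that $\sum_j(-1)^j\gamma_{j,t}$ is a polynomial in $t$ of degree at most $2$, the rows $1,2$ vanish for $t>w$, and the rows $0,1$ vanish for $t<-w$. The \emph{Boij--Söderberg cone} $\CC(X,H)$ consists of the limits, each taken inside some $V_w$, of nonnegative combinations of tables of vector bundles on $X$. The \emph{virtual cone} is
\[
\Cv(X,H)=\bigcap_{X'}\CC(X',H),
\]
where $X'$ runs over the connected finite étale covers of $X$, simply called \emph{covers} below. For $s>0$, $\CC_s$ is the convex cone spanned by the $\gamma^z$ with $z$ real and $\gap z\ge s$.
\end{definition}

Direct images preserve tables, so the cones $\CC(X',H)$ decrease as the cover grows. For an integer $g\ge1$ the cone $\CC_g$ is spanned by the supernatural tables of gap at least $g$ (Lemma~\ref{lem:integral}); thus $\CC_1$ is the cone of $\PP^2$. We call $H$ \emph{virtually divisible} if for every $m\ge1$ there is a cover on which $H\sim mH_m$ with $H_m$ base-point-free. This holds if $H$ is the pullback of an ample divisor under a finite morphism to an abelian variety (Lemma~\ref{lem:abelian}). A \emph{ball quotient} is a compact complex surface whose universal cover is the unit ball $\BB\subset\mathbb C^2$.

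\begin{theoremA}[Theorem~\ref{thm:main}, Proposition~\ref{prop:examples}]
Let $X$ be a ball quotient and $H$ a virtually divisible polarization with $K_X\equiv3sH$. Then
\[
\Cv(X,H)=\CC_s .
\]
For every rational $s>0$ there is such a pair with $H$ very ample.
\end{theoremA}

In this situation $\tau/d=s^2$, so for $s>1$ neither $X$ nor any of its covers has an Ulrich bundle. For integral $s$, the limit is obtained from the cone of $\PP^2$ by deleting the extremal rays of gap less than $s$, and no new rays appear. The convergence is uniform in the bundle.

\begin{theoremB}[Theorem~\ref{thm:uniform}, Corollary~\ref{cor:rays}]
Let $(X,H)$ be as in Theorem~A, with $s=g$ an integer.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\varepsilon>0$ there is a cover $X'$ such that, for every vector bundle on $X'$, the pieces of gap less than $g$ in \eqref{eq:chain} have total weight at most $\varepsilon$.
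\item A supernatural table lies in $\CC(X,H)$ if and only if its gap is at least $g$.
\end{enumerate}
\end{theoremB}

Inequality \eqref{eq:G} bounds the mean square of the gaps, and it can be satisfied by a single piece of tiny weight and huge gap. Part (i) bounds almost every gap individually, with no restriction on the rank or the regularity of the bundle. Part (ii) concerns $X$ itself, and shows that the constant $\tau/d=g^2$ in \eqref{eq:G} is optimal on $X$.

\medskip\noindent\textbf{The rank inequality.}
For a line bundle $\cL$ on a smooth projective variety $X$, let $\beta(\cL)$ be the infimum of $\mu(X)$ over all continuous Hermitian metrics on $\cL$ and all finite positive measures $\mu$ on $X$ such that
\begin{equation}\label{eq:beta}
\sup_X|f|\ \le\ \int_X|f|\,d\mu\qquad\text{for all }f\in H^0(X,\cL).
\end{equation}
This is a total mass of the $L^1$ Bergman kernel, in the way that $h^0(\cL)$ is the total mass of the usual one.

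\begin{theoremC}[Theorem~\ref{thm:rank}, Corollary~\ref{cor:ulrich}]
Let $A$ be a matrix with entries in $H^0(X,\cL)$, of rank $\rho$ at a general point of $X$. For every linear form $\eta$ on $H^0(X,\cL)$, the scalar matrix $\eta(A)$ has rank at most $\beta(\cL)\,\rho$. Consequently a polarized variety of dimension $n$ with an Ulrich bundle satisfies
\[
H^n\ \le\ \beta\big(K_X+(n+1)H\big).
\]
\end{theoremC}

On a surface we apply this to the matrices of products of sections of $\cE$ with sections of its Serre dual. This gives the first part of the next theorem; the second part goes in the opposite direction.

\begin{theoremD}[Theorems~\ref{thm:small} and~\ref{thm:spread}]
Let $(X,H)$ be any polarized surface.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $e\ge3$ and $l\ge1$ be integers with $H^0(K_X+(e-l)H)=0$. For every vector bundle on $X$, the pieces of gap at most $e-2$ have total weight at most $2l(e-2)\,\beta(K_X+eH)/d$.
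\item If a supernatural table of gap $g$ is proportional to the table of a vector bundle on $X$, then so is every supernatural table of gap at least $g$. The same holds for membership in $\CC(X,H)$.
\end{enumerate}
\end{theoremD}

Theorem~A comes from the coincidence of two thresholds. Put $L=K_X/3$. On the ball, $\alpha L$ has no nonzero square integrable holomorphic sections for $\alpha\le2$. So on deep covers $L$ and $2L$ have negligible cohomology, which produces the gap $s$, and Theorem~D(ii) produces the larger gaps. On the other hand $\alpha L$ has no nonzero \emph{integrable} holomorphic sections for $\alpha\le4$, and $4L\equiv K_X+sH$. So $\beta(K_X+sH)/d$ tends to $0$ on deep covers, and Theorem~D(i), applied to $H/m$, excludes the smaller gaps.

\medskip\noindent\textbf{Relation to known results.}
The obstructions of \cite{An1,An2,Lo26,AC}, and the quantitative ones of \cite{AC2}, derive from Bogomolov's inequality, following an observation of Beauville; see the survey \cite{An3}. We use \eqref{eq:G} only for the ``only if'' part of Corollary~\ref{cor:rays}. The proof of Theorem~C combines the minimal vectors of Kempf and Ness \cite{KN79}, in the form known as operator scaling \cite{Gu04,GGOW}, with $L^p$ Bergman kernels, which go back to \cite{NS68}. For matrices of polynomials, inequalities of the same shape with combinatorial constants are the rank barriers of \cite{EGOW}. The functionals of Section~\ref{sec:tables} are truncations of the pairing of \cite{ES09}. The $L^2$ estimate in Lemma~\ref{lem:ball} is a standard limit multiplicity argument \cite{DW78}, and the use of multiplication maps to divide a polarization is familiar from \cite{Pa05}. Theorem~D(ii) relies on the irreducibility theorem of Hirschowitz and Laszlo \cite{HL93}; for tensor products of two general bundles on $\PP^2$ see \cite{CHK}.

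We do not determine the cone of a single surface with $d<\tau$. In Theorem~A with $s>1$ it is strictly larger than $\CC_s$ on every finite cover (Remark~\ref{rem:limit}). The Hesse polarizations of \cite{An1} are not covered by Theorem~A; for some of the other surfaces of \cite{An1} we obtain an upper bound (Corollary~\ref{cor:quadrangle}).

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:tables} contains the numerical lemmas. Theorem~C is proved in Section~\ref{sec:rank}, Theorem~D in Section~\ref{sec:surfaces}, and the statements on ball quotients in Section~\ref{sec:ball}. Section~\ref{sec:examples} constructs the examples.

\medskip\noindent\textbf{Ground field.}
The proofs of Theorems~A--C and~D(i) are analytic. In positive characteristic every smooth surface with a very ample polarization has an Ulrich bundle \cite{Pi26}, so its cone is $\CC_1$.

\section{Cohomology tables on \texorpdfstring{$\PP^2$}{P2}}\label{sec:tables}

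\subsection{Real roots}
Every entry of $\gamma^z$ is a continuous function of $z$. For $m\ge1$ put $(\sigma_m\gamma)_{j,t}=m^{-2}\gamma_{j,mt}$. Then $\sigma_m(V_w)\subset V_w$ and
\begin{equation}\label{eq:sample}
\sigma_m\gamma^z=\gamma^{z/m},\qquad \sigma_m\CC_{ms}=\CC_s .
\end{equation}
If $H\sim mH_m$, then $\sigma_m$ takes the normalized table of a bundle with respect to $H_m$ to its normalized table with respect to $H$.

\begin{lemma}\label{lem:integral}
For an integer $g\ge1$, the cone $\CC_g$ is spanned by the supernatural tables of gap at least $g$.
\end{lemma}

\begin{proof}
Let $z=(a+\theta_1,b+\theta_2)$ with $a,b\in\ZZ$, $0\le\theta_i<1$ and $\gap z\ge g$. Then $a-b>g$, or else $a-b=g$ and $\theta_1\ge\theta_2$. For all $y$ in the square $[a,a+1]\times[b,b+1]$, the nonzero entries of $\gamma^y$ lie in row $0$ for $t>a$, in row $1$ for $b<t\le a$, and in row $2$ for $t\le b$. So it suffices to write $P_z$ as a nonnegative combination of the $P_y$, for corners $y$ of gap at least $g$. If $a-b>g$, all four corners qualify, and $P_z$ is affine in each $\theta_i$. If $a-b=g$, then
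\begin{align*}
(g+1)P_z={}&\theta_2(g+\theta_1)\,P_{(a+1,b+1)}+(1-\theta_1)(g+1-\theta_2)\,P_{(a,b)}\\
&+\big((g-1)(\theta_1-\theta_2)+2\theta_1(1-\theta_2)\big)P_{(a+1,b)},
\end{align*}
as one sees by comparing the leading coefficients and the values at $b$ and $a+1$.
\end{proof}

\subsection{Limits}
The set $\Omega_w=\{z:\gamma^z\in V_w\}$ is closed. If $z_1>w+2$, one of the columns $w+1,w+2$ of $\gamma^z$ has a nonzero entry outside row $0$, and symmetrically for $z_2<-w-2$. So $\Omega_w$ is compact, and it contains finitely many root sequences. Since all entries are nonnegative, a positive combination of tables $\gamma^z$, or of tables of bundles, lies in $V_w$ only if each term does. In particular the normalized tables in $V_w$ form a bounded set, and $\CC(X,H)\subset\CC_1$.

\begin{lemma}\label{lem:limits}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every nonzero element of $\CC(X,H)$ is a positive multiple of the limit of a sequence $\bar\gamma(\cE_i)$ contained in some $V_w$.
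\item Let $\bar\gamma(\cE_i)\in V_w$ for all $i$, and let $a>b$ be integers. If the columns $a$ and $b$ of $\bar\gamma(\cE_i)$ tend to $0$, then the weight of $(a,b)$ in $\bar\gamma(\cE_i)$ tends to $1$, and $\bar\gamma(\cE_i)\to\gamma^{(a,b)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Approximating coefficients by rational numbers and taking direct sums, we write the element as $\lim c_i\bar\gamma(\cE_i)$ in some $V_w$. The $c_i$ are the leading coefficients of the Hilbert polynomials, so they converge. Their limit is positive because the $\bar\gamma(\cE_i)$ are bounded. (ii) For each of the finitely many root sequences $y\ne(a,b)$ in $\Omega_w$, the table $\gamma^y$ has a positive entry in column $a$ or $b$. So its weight tends to $0$.
\end{proof}

\subsection{Detecting small gaps}
For integers $a,b$ with $e=a-b\ge3$ put
\[
\ell_{a,b}(\gamma)=(e-2)\gamma_{0,a}-e\,\gamma_{0,a-1}+e\,(\gamma_{0,b+1}-\gamma_{1,b+1})-(e-2)(\gamma_{0,b}-\gamma_{1,b}).
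\]
A root sequence $z$ is \emph{inside} $(a,b)$ if $b<z_2<z_1<a$, and it \emph{surrounds} $(a,b)$ if $z_1\ge a$ and $z_2\le b$. We write $x_+=\max(x,0)$.

\begin{lemma}\label{lem:ell}
Let $z$ be a root sequence. Then $\ell_{a,b}(\gamma^z)\ge e-2$ if $z$ is inside $(a,b)$, $\ell_{a,b}(\gamma^z)\le0$ if $z$ surrounds $(a,b)$, and $\ell_{a,b}(\gamma^z)=0$ otherwise. Consequently, in the notation of \eqref{eq:chain},
\begin{equation}\label{eq:detect}
(e-2)\sum_{\gap z^k\le e-2}p_k\ \le\ \sum_{a\in\ZZ}\ell_{a,a-e}\big(\bar\gamma(\cE)\big)_+ .
\end{equation}
\end{lemma}

\begin{proof}
Write $P=P_z$. The first two terms of $\ell_{a,b}(\gamma^z)$ add up to $\ell'=(e-2)P(a)-eP(a-1)$ if $z_1<a$, and they vanish otherwise. The last two add up to $\ell''=eP(b+1)-(e-2)P(b)$ if $z_2\le b$, and they vanish otherwise. Since $P$ is quadratic, $\ell'+\ell''=0$. This settles the third case. If $z$ is inside, $x=a-1-z_1$ and $y=a-1-z_2$ lie in $[0,e-2]$, and
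\[
\ell'=(e-2)(x+y+1)-2xy\ \ge\ e-2 .
\]
If $z$ surrounds $(a,b)$, then $u=z_1-b-1\ge e-1$ and $v=b-z_2\ge0$, and $\ell''=-eu-v(2u-e+2)<0$.

A root sequence inside $(a,b)$ is incomparable with one that surrounds $(a,b)$. So if the chain of $\cE$ has an element inside $(a,b)$, none of its elements contributes negatively to $\ell_{a,b}$. Hence the elements inside $(a,b)$ have total weight at most $\ell_{a,b}(\bar\gamma(\cE))_+/(e-2)$. Finally, a root sequence $z$ of gap at most $e-2$ is inside $(z_1+1,z_1+1-e)$.
\end{proof}

\section{The rank inequality}\label{sec:rank}

In this section $X$ has any dimension $n$. The number $\beta(\cL)$ is finite, since all norms on $H^0(X,\cL)$ are equivalent. For a complex matrix, $\|\cdot\|_1$ is the sum of the singular values and $\|\cdot\|_2$ is the Hilbert--Schmidt norm; recall that $\|BC\|_1\le\|B\|_2\|C\|_2$.

\begin{theorem}\label{thm:rank}
Let $A$ be a matrix with entries in $H^0(X,\cL)$, of generic rank at most $\rho$, and let $\eta\colon H^0(X,\cL)\to\mathbb C$ be linear. Then $\rk\eta(A)\le\beta(\cL)\,\rho$.
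\end{theorem}

\begin{proof}
Let $M=\rk\eta(A)>0$. Passing to a submatrix, we may assume that $A$ is of size $M\times M$ with $\det\eta(A)\ne0$. Fix a metric and a measure satisfying \eqref{eq:beta}; we must show that $M\le\rho\,\mu(X)$. A unit vector of the fiber $\cL_x$ turns $A(x)$ into a complex matrix, well defined up to a scalar of modulus $1$. By \eqref{eq:beta},
\[
N(A)=\int_X\|A(x)\|_1\,d\mu(x)
\]
is a norm on the finite-dimensional space of $M\times M$ matrices with entries in $H^0(X,\cL)$.

Consider the closure of the set $\{gAh:g,h\in\mathrm{SL}_M(\mathbb C)\}$. On it $\det\eta(\cdot)$ is a nonzero constant, and each of its elements has rank at most $\rho$ at every point of $X$. We replace $A$ by an element of this closure of minimal norm. Then $N:=N(A)>0$, and $N(gAh)\ge N$ for all $g,h\in\mathrm{SL}_M(\mathbb C)$. Put
\[
S_x=\big(A(x)A(x)^*\big)^{1/2},\quad T_x=\big(A(x)^*A(x)\big)^{1/2},\quad S=\int_XS_x\,d\mu,\quad T=\int_XT_x\,d\mu ,
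\]
so that $\tr S=\tr T=N$. By the singular value decomposition,
\begin{equation}\label{eq:svd}
A(x)=S_x^{1/2}\,U_x\,T_x^{1/2}\qquad\text{with $U_x$ unitary}.
\end{equation}
Hence $\|gA(x)h\|_1\le\|gS_x^{1/2}\|_2\,\|T_x^{1/2}h\|_2$, and the Cauchy--Schwarz inequality gives
\[
\tr S\cdot\tr T=N^2\le N(gAh)^2\le\tr(gSg^*)\cdot\tr(h^*Th).
\]
Taking $h=1$, we get $\tr S\le\tr(gSg^*)$ for all $g\in\mathrm{SL}_M(\mathbb C)$. If $S$ had eigenvalues $\lambda>\lambda'$, a suitable $g$ would replace them by $\lambda/c$ and $c\lambda'$ with $c$ slightly larger than $1$, which lowers the trace. So $S$ is scalar, and likewise $T$:
\[
S=T=\frac NM\,\mathrm{Id}.
\]

Let $u,v\in\mathbb C^M$ be unit vectors. By \eqref{eq:svd}, the section $f=u^*Av$ of $\cL$ satisfies $|f(x)|\le(u^*S_xu)^{1/2}(v^*T_xv)^{1/2}$. Therefore
\[
\sup_X|f|\le\int_X|f|\,d\mu\le(u^*Su)^{1/2}(v^*Tv)^{1/2}=\frac NM .
\]
So all singular values of $A(x)$ are at most $N/M$, for every $x$. At most $\rho$ of them are nonzero, whence $\|A(x)\|_1\le\rho N/M$. Integration gives $N\le\rho\,\mu(X)\,N/M$.
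\end{proof}

The matrices we need come from Serre duality. Let $\cE$ be a vector bundle on $X$ and $a,b\in\ZZ$. Choose bases $(s_i)$ of $H^0(\cE(a))$ and $(s'_j)$ of $H^0(\cE^\vee\otimes K_X(-b))$. The contractions $\langle s_i,s'_j\rangle$ form a matrix $A$ with entries in $H^0(K_X+(a-b)H)$. We denote its generic rank by $\rho_{a,b}(\cE)$; it is at most $\rk\cE$.

\begin{lemma}\label{lem:cup}
For $\xi\in H^n(X,\OO_X(b-a))$, the cup product $\xi\colon H^0(\cE(a))\to H^n(\cE(b))$ has rank at most $\beta(K_X+(a-b)H)\,\rho_{a,b}(\cE)$.
\end{lemma}

\begin{proof}
In the basis $(s_i)$ and the Serre dual basis of $(s'_j)$, the matrix of this map is $\eta(A)$, where $\eta(f)=f\xi\in H^n(K_X)=\mathbb C$.
\end{proof}

\begin{corollary}\label{cor:ulrich}
If $\OO^{\oplus M}$ is a direct summand of $\pi_*\cE$, then $M\le\beta(K_X+(n+1)H)\rk\cE$. In particular, if $X$ has an Ulrich bundle, then $d\le\beta(K_X+(n+1)H)$.
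\end{corollary}

\begin{proof}
Let $\xi$ be the pullback of a generator of $H^n(\PP^n,\OO(-n-1))$. By the projection formula, $\xi\colon H^0(\cE)\to H^n(\cE(-n-1))$ has rank at least $M$. For an Ulrich bundle, $\pi_*\cE$ is trivial of rank $d\rk\cE$.
\end{proof}

\section{Polarized surfaces}\label{sec:surfaces}

In this section $(X,H)$ is an arbitrary polarized surface.

\subsection{The weight of the small gaps}

\begin{lemma}\label{lem:BR}
For every vector bundle $\cE$ on $X$ and integers $a,b$ with $e=a-b\ge3$,
\[
\ell_{a,b}(\gamma(\cE))\ \le\ (e-2)^2\,\beta(K_X+eH)\,\rho_{a,b}(\cE).
\]
\end{lemma}

\begin{proof}
A general $(e-2)\times e$ matrix of linear forms drops rank in codimension $3$, hence nowhere on $\PP^2$. Its Buchsbaum--Rim complex \cite[\S A2.6]{Ei95} is an exact sequence of vector bundles
\[
0\to\OO(b)^{e-2}\to\OO(b+1)^{e}\to\OO(a-1)^{e}\to\OO(a)^{e-2}\to0 .
\]
We pull it back to $X$, tensor with $\cE$, and split the result into
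\[
0\to Z\to\cE(a-1)^e\to\cE(a)^{e-2}\to0,\qquad 0\to\cE(b)^{e-2}\to\cE(b+1)^e\to Z\to0 .
\]
Let $\partial_1\colon H^0(\cE(a))^{e-2}\to H^1(Z)$ and $\partial_2\colon H^1(Z)\to H^2(\cE(b))^{e-2}$ be the connecting maps, and put $\gamma=\gamma(\cE)$. Counting dimensions in the two long exact sequences gives
\begin{align*}
\rk\partial_1&=h^0(Z)+(e-2)\gamma_{0,a}-e\,\gamma_{0,a-1},\\
\dim\ker\partial_2&=h^0(Z)+(e-2)(\gamma_{0,b}-\gamma_{1,b})-e\,(\gamma_{0,b+1}-\gamma_{1,b+1}).
\end{align*}
So $\rk(\partial_2\partial_1)\ge\rk\partial_1-\dim\ker\partial_2=\ell_{a,b}(\gamma)$. Up to sign, $\partial_2\partial_1$ is the product with the Yoneda class of the pulled back complex. This class is an $(e-2)\times(e-2)$ matrix with entries in $H^2(X,\OO_X(-e))$. Apply Lemma~\ref{lem:cup} to each of the $(e-2)^2$ blocks.
\end{proof}

\begin{theorem}\label{thm:small}
Let $e\ge3$ and $l\ge1$ be integers with $H^0(K_X+(e-l)H)=0$. For every vector bundle $\cE\ne0$ on $X$,
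\[
\sum_{\gap z^k\le e-2}p_k\ \le\ 2l(e-2)\,\frac{\beta(K_X+eH)}d .
\]
\end{theorem}

\begin{proof}
Let $r=\rk\cE$. By \eqref{eq:detect} and Lemma~\ref{lem:BR} it suffices to show that $\sum_a\rho_{a,a-e}(\cE)\le lr$. At the generic point of $X$, trivialize $\OO_X(H)$ by a nonzero global section and $K_X$ by a rational form. Let $W$ be the generic fiber of $\cE$. Let $U_a\subset W$ and $U'_a\subset W^\vee$ be the $\mathbb C(X)$-subspaces spanned by $H^0(\cE(a))$ and by $H^0(\cE^\vee\otimes K_X(e-a))$. Then $U_a\subset U_{a+1}$, and $\rho_{a,a-e}(\cE)$ is the rank of the pairing between $U_a$ and $U'_a$. The pairing between $U_{a-l}$ and $U'_a$ is zero, because on global sections it takes values in $H^0(K_X+(e-l)H)$. Hence
\[
\rho_{a,a-e}(\cE)\le\dim U_a-\dim U_{a-l}.
\]
Over each residue class of $a$ modulo $l$, the right-hand side telescopes to at most $r$.
\end{proof}

\subsection{Increasing the gap}
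A torsion-free sheaf $B$ on $\PP^2$ is \emph{prioritary} if $\Ext^2(B,B(-1))=0$. By the theorem of Hirschowitz and Laszlo \cite{HL93}, the stack of prioritary sheaves on $\PP^2$ with given rank $\ge2$ and given Chern classes is irreducible if it is nonempty. We write $h^*=h^0+h^1+h^2$.

\begin{lemma}\label{lem:spread}
Let $g'>g\ge1$ be integers and $\cE$ a vector bundle on $X$ with $\gamma(\cE)\in V_w$. There is a vector bundle $B$ of rank $2g$ on $\PP^2$ such that $\cE'=\cE\otimes\pi^*B$ has its table in $V_{w+g'}$ and
\[
\max\big(h^*(\cE'),\,h^*(\cE'(-g'))\big)\ \le\ c:=(g+g')\big(h^*(\cE)+h^*(\cE(-g))\big).
\]
\end{lemma}

\begin{proof}
Put $F=\pi_*\cE$, so that $\pi_*\cE'=F\otimes B$. Let $B_0$ be the cokernel of a general map $\OO(-g)^{g'-g}\to\OO^{g'+g}$. It is locally free, since the expected codimension of the degeneracy locus is $2g+1\ge3$. Put $B_1=B_0^\vee(g'-g)$. We have exact sequences
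\begin{gather*}
0\to\OO(-g)^{g'-g}\to\OO^{g'+g}\to B_0\to0,\\
0\to B_1(-g')\to\OO(-g)^{g'+g}\to\OO^{g'-g}\to0 .
\end{gather*}
Both bundles have rank $2g$ and degree $g(g'-g)$. They have the same discriminant, hence the same Chern classes. As $B_0$ is globally generated and $H^0(B_0(-2))=0$, we have $\Hom(B_0,B_0(-2))=0$. By Serre duality $B_0$ is prioritary, and so is its twisted dual $B_1$.

Tensoring the two sequences with $F$ shows that $B=B_0$ satisfies the first, and $B=B_1$ the second, of the following conditions:
\begin{enumerate}[label=(\arabic*)]
\item $h^*(F\otimes B)\le c$, and $H^j(F\otimes B(t))=0$ for $j>0$ and $t>w+g'$;
\item $h^*(F\otimes B(-g'))\le c$, and $H^j(F\otimes B(t))=0$ for $j<2$ and $t<-w-g'$.
\end{enumerate}
By Castelnuovo--Mumford regularity, the vanishing in (1) need only be checked for $t=w+g'+1$ and $t=w+g'+2$. By Serre duality, two twists also suffice in (2). So both conditions are open in families of vector bundles. By irreducibility some prioritary vector bundle satisfies both.
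\end{proof}

\begin{theorem}\label{thm:spread}
Let $z,z'$ be root sequences with $\gap z'\ge\gap z$. If $\gamma^z$ is the normalized table of a vector bundle on $X$, then so is $\gamma^{z'}$. If $\gamma^z\in\CC(X,H)$, then $\gamma^{z'}\in\CC(X,H)$.
\end{theorem}

\begin{proof}
Twisting translates the roots, so we may assume that $z=(0,-g)$ and $z'=(0,-g')$ with $g'>g$. If $\bar\gamma(\cE)=\gamma^z$, the bundle $\cE'$ of Lemma~\ref{lem:spread} has no cohomology at the twists $0$ and $-g'$. Hence $z'$ is the only element of its chain. If $\bar\gamma(\cE_i)\to\gamma^z$ in $V_w$, then $\bar\gamma(\cE'_i)\in V_{w+g'}$, and its columns $0$ and $-g'$ tend to $0$. The second assertion now follows from Lemma~\ref{lem:limits}.
\end{proof}

Since $(X,mH)$ has Ulrich bundles for $m\gg0$ \cite[Thm.~1.2]{CH20}, there is therefore an integer $g_0=g_0(X,H)$ with the following property: a nonzero bundle without cohomology at two given twists $a>b$ exists if and only if $a-b\ge g_0$.

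\section{Ball quotients}\label{sec:ball}

\subsection{Sections of small weight}
Let $X=\BB/\Gamma$ be a ball quotient. Then $K_X$ is ample, and $K_X^2=9\chi(\OO_X)$ by Hirzebruch proportionality. Let $\zeta$ be the coordinate on $\BB$ and $d\lambda$ the Lebesgue measure. The invariant measure $d\mu_0=(1-|\zeta|^2)^{-3}d\lambda$ descends to $X$, and we put $\vol X=\mu_0(X)$. For $0<R<1$ we say that $X$ \emph{has radius $R$} if every holomorphic covering map $\BB\to X$ is injective on $\{|\zeta|<R\}$. Put
\[
I(R)=\int_{|\zeta|<R}\frac{d\lambda}{1-|\zeta|^2},\qquad\text{so that}\quad I(R)\to\infty\ \text{ as }R\to1 .
\]

For every $R$, some cover of $X$ has radius $R$. Indeed, by cocompactness only finitely many nontrivial conjugacy classes of $\Gamma$ move some point by less than a given hyperbolic distance. The finitely generated linear group $\Gamma$ is residually finite by Malcev's theorem, so it has a normal subgroup of finite index that avoids these classes.

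\begin{lemma}\label{lem:ball}
Let $X$ have radius $R$, and let $\cL$ be a line bundle with $\cL\equiv\frac\alpha3K_X$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\alpha\le4$, then $\beta(\cL)\le\vol X/I(R)$.
\item If $\alpha\le2$, then $h^0(\cL)\le\vol X/I(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula $|d\zeta_1\wedge d\zeta_2|^2=(1-|\zeta|^2)^3$ defines a metric on $K_\BB$ invariant under all automorphisms, hence a metric on $K_X$. By the $\partial\bar\partial$-lemma, $\cL$ has a metric whose curvature is $\alpha/3$ times that of $K_X$. Given $x\in X$, choose a covering map $\BB\to X$ sending $0$ to $x$. The pullback of $\cL$ is trivial, and every pluriharmonic function on $\BB$ is the real part of a holomorphic one. So the pullback has a holomorphic frame $\epsilon$ with $|\epsilon|^2=(1-|\zeta|^2)^\alpha$.

Let $f\in H^0(\cL)$ pull back to $\varphi\epsilon$, and let $p\in\{1,2\}$ with $p\alpha\le4$. Since $|\varphi|^p$ is subharmonic,
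\[
\int_X|f|^p\,d\mu_0\ \ge\int_{|\zeta|<R}|\varphi|^p\,(1-|\zeta|^2)^{\frac{p\alpha}2-3}\,d\lambda\ \ge\int_{|\zeta|<R}\frac{|\varphi|^p\,d\lambda}{1-|\zeta|^2}\ \ge\ I(R)\,|f(x)|^p .
\]
For $p=1$ this is \eqref{eq:beta} for $\mu=\mu_0/I(R)$, which proves (a). For $p=2$ and an orthonormal basis $(f_i)$ of $H^0(\cL)$ it gives $\sum_i|f_i(x)|^2=\sup_{\|f\|\le1}|f(x)|^2\le1/I(R)$. Integrating over $X$ proves (b).
\end{proof}

\subsection{The theorem}

\begin{proposition}[lower bound]\label{prop:lower}
Let $(X,H)$ be a polarized ball quotient with $K_X\equiv3gH$ for an integer $g$. Then $\CC_g\subset\CC(X,H)$.
\end{proposition}

\begin{proof}
Choose covers $X_i$ of radius $R_i\to1$, and let $d_i$ be the degree of $H$ on $X_i$. The ratio $\vol X_i/d_i$ is constant. Let $\cE_i$ be the direct image of $\OO_{X_i}$ on $X$, so that $\bar\gamma(\cE_i)_{j,t}=2h^j(X_i,tH)/d_i$. By Kodaira vanishing these tables lie in $V_{3g}$.

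Let $t\in\{g,2g\}$. Each of $tH$ and $K_{X_i}-tH$ is numerically $\frac13K_{X_i}$ or $\frac23K_{X_i}$. By Lemma~\ref{lem:ball}(b) and Serre duality, $h^0(X_i,tH)$ and $h^2(X_i,tH)$ are $o(d_i)$. By Riemann--Roch, $\chi(X_i,tH)=\chi(\OO_{X_i})-\frac19K_{X_i}^2=0$, so $h^1(X_i,tH)$ is $o(d_i)$ as well. Lemma~\ref{lem:limits}(ii) gives $\gamma^{(2g,g)}\in\CC(X,H)$. We conclude by Theorem~\ref{thm:spread} and Lemma~\ref{lem:integral}.
\end{proof}

In the rest of this section $X$ is a ball quotient and $H$ is a virtually divisible polarization with $K_X\equiv3sH$. The number $s$ is then positive and rational. Every cover of $X$ satisfies the same hypotheses, since any two covers are dominated by a third.

\begin{proposition}[upper bound]\label{prop:upper}
For every $\varepsilon>0$ there is a cover $X_\varepsilon$ such that the normalized table of every vector bundle $\cE\ne0$ on $X_\varepsilon$ can be written as
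\begin{equation}\label{eq:measure}
\int\gamma^z\,d\nu(z),\qquad\text{with}\quad\nu\{z:\gap z<s-\varepsilon\}\le\varepsilon,
\end{equation}
for a finitely supported probability measure $\nu$ on the real pairs $z_1\ge z_2$.
\end{proposition}

\begin{proof}
Choose an integer $m\ge1/\varepsilon$ such that $e=ms$ is an integer $\ge3$, and a cover on which $H\sim mH_m$ with $H_m$ base-point-free. Let $X'$ be a further cover, of radius $R$, and let $d'$ be the degree of $H_m$ on $X'$. Then $K_{X'}\equiv3eH_m$. With $l=4e+1$ we have
\[
K_{X'}+eH_m\equiv\tfrac43K_{X'},\qquad K_{X'}+(e-l)H_m\equiv-H_m .
\]
Apply Theorem~\ref{thm:small} to $(X',H_m)$, and then Lemma~\ref{lem:ball}(a). In the table of any bundle with respect to $H_m$, the pieces of gap at most $e-2$ have total weight at most
\[
\frac{2(4e+1)(e-2)}{I(R)}\cdot\frac{\vol X'}{d'} .
\]
The last factor does not depend on $X'$, so the bound is at most $\varepsilon$ for $R$ close to $1$. Now apply $\sigma_m$. By \eqref{eq:sample}, the remaining pieces become tables $\gamma^z$ with $\gap z\ge(e-1)/m\ge s-\varepsilon$.
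\end{proof}

\begin{theorem}\label{thm:main}
$\Cv(X,H)=\CC_s$.
\end{theorem}

\begin{proof}
Let $X'$ be a cover. Choose $m$ with $ms\in\ZZ$, and a cover $X''$ of $X'$ on which $H\sim mH_m$ with $H_m$ base-point-free. By \eqref{eq:sample} and Proposition~\ref{prop:lower},
\[
\CC_s=\sigma_m\CC_{ms}\subset\sigma_m\CC(X'',H_m)\subset\CC(X'',H)\subset\CC(X',H).
\]

Conversely, let $0\ne\gamma\in\Cv(X,H)$, say $\gamma\in V_w$. By Lemma~\ref{lem:limits}(i) we may assume that its Hilbert polynomial is monic. Fix $\varepsilon>0$. Then $\gamma$ is a limit of normalized tables of bundles on $X_\varepsilon$ inside some $V_{w'}$, where $w'$ may depend on $\varepsilon$. The measures of Proposition~\ref{prop:upper} for these bundles are supported on the compact set $\Omega_{w'}$, so a subsequence converges weakly to a probability measure $\nu_\varepsilon$. The entries of $\gamma^z$ are continuous in $z$, and the set $\{\gap z<s-\varepsilon\}$ is open. Hence $\nu_\varepsilon$ represents $\gamma$ as in \eqref{eq:measure}.

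Since $\gamma\in V_w$ and all entries are nonnegative, $\nu_\varepsilon$ is in fact supported on $\Omega_w$, which does not depend on $\varepsilon$. So we can take a second weak limit, along a sequence $\varepsilon\to0$. It is a probability measure $\nu$ on $\Omega_w\cap\{\gap z\ge s\}$ with $\gamma=\int\gamma^z\,d\nu$. Thus $\gamma$ is the barycenter of a measure on a compact subset of $\CC_s\cap V_w$. As $V_w$ is finite-dimensional, $\gamma$ lies in the convex hull of this subset, hence in $\CC_s$.
\end{proof}

\subsection{Consequences for the chain decomposition}

\begin{theorem}\label{thm:uniform}
Suppose that $s=g$ is an integer. For every $\varepsilon'>0$ there is a cover on which every vector bundle $\cE\ne0$ satisfies $\sum_{\gap z^k<g}p_k\le\varepsilon'$.
\end{theorem}

\begin{proof}
We may assume that $g\ge2$. For real $z$ put
\[
\Theta(z)=\sum_{a\in\ZZ}\ell_{a,a-g-1}(\gamma^z)_+ .
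\]
We have $\ell_{a,b}(\gamma^z)=0$ if $b\ge z_1$ or $a\le z_2$. So the sum is locally finite, and $\Theta$ is continuous. It is invariant under $z\mapsto z+(1,1)$. No root sequence of gap at least $g$ is inside $(a,a-g-1)$, so $\Theta$ vanishes on $\{\gap z\ge g\}$, by Lemmas~\ref{lem:integral} and~\ref{lem:ell}. The strip $\{0\le\gap z\le g\}$ is compact modulo the translation. Hence $\Theta$ is bounded, and $\omega(\varepsilon)=\sup\{\Theta(z):\gap z\ge g-\varepsilon\}$ tends to $0$ with $\varepsilon$.

Let $\cE$ be a bundle on $X_\varepsilon$, and $\nu$ as in Proposition~\ref{prop:upper}. By \eqref{eq:detect} with $e=g+1$ and the convexity of $x\mapsto x_+$,
\[
(g-1)\sum_{\gap z^k<g}p_k\ \le\ \int\Theta\,d\nu\ \le\ \omega(\varepsilon)+\varepsilon\sup\Theta .
\]
The right-hand side is independent of $\cE$ and tends to $0$ with $\varepsilon$.
\end{proof}

\begin{corollary}\label{cor:rays}
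A supernatural table $\gamma^z$ lies in $\CC(X,H)$ if and only if $\gap z\ge s$. In particular $\CC(X,H)$ is the cone of $\PP^2$ if and only if $d\ge\tau$.
\end{corollary}

\begin{proof}
Here $\tau=\frac19K_X^2=s^2d$. If $\gap z\ge s$, apply Theorem~\ref{thm:main}. If $\bar\gamma(\cE_i)\to\gamma^z$ in some $V_w$, then $G(\cE_i)\to(\gap z)^2$ by Lemma~\ref{lem:limits}(ii), and \eqref{eq:G} gives $\gap z\ge s$.
\end{proof}

\begin{remark}\label{rem:limit}
\begin{enumerate}[label=(\arabic*)]
\item For $s>1$ the passage to the limit over covers cannot be avoided, because $\gamma(\OO_{X'})\notin\CC_s$ for every cover $X'$. Otherwise, as $h^0(\OO_{X'})=1$ and $h^0(\OO_{X'}(-1))=0$, some term $\gamma^z$ of a decomposition would have $-1\le z_1<0$ and $z_2<z_1-1$. Then $\gamma^z_{1,-1}>0$ or $\gamma^z_{1,-2}>0$, contrary to Kodaira vanishing.
\item Inequality \eqref{eq:G} does not in general cut out $\CC(X,H)$ from the cone of $\PP^2$; compare \cite[\S12, Question~4]{An3} and \cite[\S8.2]{AC}. For an integer $s=g\ge2$ the table $\frac12\gamma^{(0,-1)}+\frac12\gamma^{(0,-2g)}$ has $G>g^2$. The functional $\ell_{1,-2}$ is positive on it and nonpositive on $\CC_g$. So this table lies outside $\CC(X',H)$ for some cover $X'$.
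\end{enumerate}
\end{remark}

\section{Hirzebruch's surfaces}\label{sec:examples}

\begin{lemma}\label{lem:abelian}
Let $u\colon X\to A$ be a finite morphism to an abelian variety, and suppose that $H\sim u^*M$ with $M$ ample. Then $H$ is virtually divisible.
\end{lemma}

\begin{proof}
Multiplication by $3m$ satisfies $[3m]^*M\equiv9m^2M$. Numerically trivial classes on $A$ lie in the divisible group $\Pic^0(A)$, so $[3m]^*M\sim9m^2M'$ with $M'\equiv M$. The divisor $9mM'$ is very ample by the theorem of Lefschetz. Let $H_m$ be its pullback to a component of the base change of $X$ along $[3m]$.
\end{proof}

Let $\Sigma$ be the del Pezzo surface of degree $5$ and $D\sim-2K_\Sigma$ the sum of its ten lines. It has five conic bundles $\Sigma\to\PP^1$, whose fiber classes satisfy $F_1+\dots+F_5\sim D$. Let $\kappa_\nu\colon Y_\nu\to\Sigma$ be the Hirzebruch--Kummer cover of exponent $\nu$ of the complete quadrangle. It is a smooth surface, Galois over $\Sigma$ with group $H_1(\Sigma\smallsetminus D,\ZZ/\nu)$ and ramified of order $\nu$ along $D$. We use two facts about $Y=Y_5$. By Hirzebruch \cite{Hi83}, $Y$ is a ball quotient. By Bauer and Catanese \cite{BC18}, the conic bundles lift to morphisms from $Y$ to the Fermat quintic $C$, the Kummer cover of $\PP^1$ of degree $25$, and these embed $Y$ in $C^5$ (four of them already give an embedding). The ramification formula reads
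\begin{equation}\label{eq:KY}
K_Y\sim_\QQ\kappa_5^*\big(K_\Sigma+\tfrac45D\big)\sim_\QQ\tfrac3{10}\,\kappa_5^*D .
\end{equation}

\begin{proposition}\label{prop:examples}
For every rational $s>0$ there are a cover $X$ of $Y$ and a very ample, virtually divisible divisor $H$ on $X$ with $K_X\sim_\QQ3sH$.
\end{proposition}

\begin{proof}
Embed $C$ in its Jacobian $J$. A theta divisor has degree $6$ on $C$, and $\Pic^0(J)\cong\Pic^0(C)$ is divisible. So we can choose a theta divisor whose restriction to $C$ is $\QQ$-linearly equivalent to $\frac6{25}$ of a fiber of $C\to\PP^1$. Let $M$ be the sum of its five pullbacks to $A=J^5$. Then $M$ is ample, $Y\subset A$, and by \eqref{eq:KY}
\[
M|_Y\sim_\QQ\tfrac6{25}\,\kappa_5^*(F_1+\dots+F_5)\sim_\QQ\tfrac45K_Y .
\]
Choose $N$ such that $k=5N^2/(12s)$ is an integer $\ge3$, and write $[N]^*M\sim N^2M'$ with $M'\equiv M$. Let $X\subset A$ be a component of $[N]^{-1}(Y)$, and put $H=kM'|_X$. It is very ample by the theorem of Lefschetz, and virtually divisible by Lemma~\ref{lem:abelian}. Since $X\to Y$ is étale, $H\sim_\QQ\frac{4k}{5N^2}K_X=\frac1{3s}K_X$.
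\end{proof}

This completes the proof of Theorem~A. The surfaces $Y_\nu$ are themselves among the examples of \cite{An1}, with a polarization $H_\nu$ such that $\nu H_\nu\sim-\kappa_\nu^*K_\Sigma$; they have no Ulrich bundle for $\nu\ge6$.

\begin{corollary}\label{cor:quadrangle}
Let $\nu=5g$ with $g\ge2$. Then $\Cv(Y_\nu,H_\nu)\subset\CC_g$, and the conclusion of Theorem~\ref{thm:uniform} holds for $(Y_\nu,H_\nu)$.
\end{corollary}

\begin{proof}
There is a finite morphism $Y_\nu\to Y$ over $\Sigma$, and by \eqref{eq:KY} the pullback of $K_Y$ is $\QQ$-linearly equivalent to $3gH_\nu$. Let $(X,H)$ be as in Proposition~\ref{prop:examples} with $s=g$, and let $X'$ be a cover of $X$. A component of $Y_\nu\times_YX'$ is an étale cover of $Y_\nu$ on which $H_\nu-H$ is a torsion class. It becomes trivial on a further cover $Y'$. The morphism $Y'\to X'$ is finite and flat, so the table of every vector bundle on $(Y',H_\nu)$ is that of a vector bundle on $(X',H)$. Now apply Theorems~\ref{thm:main} and~\ref{thm:uniform} to $(X,H)$.
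\end{proof}

\end{document}
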